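\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
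\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Segre invariants on surfaces]{The Segre invariants of general stable bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Segre invariants of a vector bundle record the largest degree of a subsheaf of each rank. On curves, their generic values and the dimensions of the loci where they drop are classical. We study both questions in every rank on an arbitrary polarized surface $(X,H)$. We show that the $k$th Segre invariant of a general stable bundle of rank $r$ and large discriminant $\Delta$ is $\min\{k,r-k\}\sqrt{2H^2\Delta}+O(1)$. When $K_X\cdot H\leq 0$, we find its exact value for all second Chern classes outside a set of density zero. We prove a matching bound of Nagata--Mukai--Sakai type for every semistable sheaf. Finally, on every surface, we compute the dimensions of the Segre loci up to an error $O(\sqrt\Delta)$. The answer is a piecewise algebraic function with $\min\{k,r-k\}$ pieces.
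\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Segre invariants measure how far a stable bundle is from being unstable. They stratify the moduli space, and estimates for the strata are a basic ingredient in proofs that moduli spaces of sheaves on surfaces are irreducible and generically smooth. In this paper we determine how these invariants behave on an arbitrary surface when the second Chern class is large.

Let $X$ be a smooth complex projective surface with canonical divisor $K$ and ample divisor $H$. Stability will always mean slope stability with respect to $H$. Let $V$ be a torsion-free sheaf of rank $r\geq 2$ and slope $\mu$. For $0<k<r$, let $d_k(V)$ be the largest degree of a subsheaf of rank $k$. The \emph{$k$th Segre invariant} of $V$ is
$$s_k(V)=k\mu-d_k(V).$$
(Many authors multiply this number by $r$.) Let $M(\bv)$ be the moduli space of stable vector bundles with invariants $\bv=(r,c_1,\Delta)$, where $\Delta$ is the discriminant (see \S\ref{ss-basic}). The \emph{Segre loci} are the closed subsets
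$$M_k(s)=\{V\in M(\bv): s_k(V)\leq s\}.$$

\begin{problem}\label{prob}
Compute $s_k(V)$ for a general bundle $V\in M(\bv)$, and compute the dimensions of the loci $M_k(s)$.
\end{problem}

On a curve of genus $g\geq2$, the corresponding problem has a complete solution. Nagata \cite{Nagata} and Mukai and Sakai \cite{MukaiSakai} bounded the Segre invariants of an arbitrary bundle. By results of Lange \cite{Lange} and Hirschowitz \cite{Hirschowitz}, a general bundle has
\begin{equation}\label{eq-curve}
d_k(V)=\left\lfloor k\mu-\frac{k(r-k)}{r}(g-1)\right\rfloor.
\end{equation}
The dimensions of the strata were found by Brambila-Paz and Lange \cite{BL} and Russo and Teixidor i Bigas \cite{RT}.

On surfaces, the known computations concern subsheaves of rank one on particular surfaces. Roa-Leguizam\'on, Torres-L\'opez and Zamora \cite{RTZ} solve Problem \ref{prob} for rank two bundles on $\PP^2$, and rank two bundles on Hirzebruch surfaces are studied in \cite{Rivera,Roa}. Goller and Lin \cite{GollerLin} describe the strata defined by line subbundles of sheaves of any rank on $\PP^2$, and they give a bound for the other Segre invariants of the general sheaf. Chien \cite{Chien} computes the generic value of $s_1$ on abelian surfaces of Picard rank one. For arbitrary $X$ and $k$, the closest earlier results are O'Grady's upper bounds for the dimension of the locus where some Segre invariant is small \cite{OGrady} (see also \cite[\S4.5]{HL} and \cite{Langer}).

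We solve Problem \ref{prob} asymptotically for all $X$, $H$, $r$ and $k$. Throughout the paper, \emph{constants}, including those implied by $O(\cdot)$, depend only on $(X,H,r)$. We write
$$m=\min\{k,r-k\},\qquad \lambda=\sqrt{2H^2\Delta},\qquad \kappa=\tfrac12K\cdot H.$$
The degrees of divisors on $X$ form a group $N\ZZ$ with $N>0$, and $\lfloor x\rfloor_N$ denotes the largest multiple of $N$ that is at most $x$.

\subsection{The general bundle and the main theorem}
For large $\Delta$ the space $M(\bv)$ is irreducible \cite{GiesekerLi,OGrady}, so it makes sense to speak of its general member.

\begin{theorem}\label{thm-main}
There are constants $b$ and $c\geq b$ with the following property. Suppose $\Delta\geq c$, let $V\in M(\bv)$ be general, and let $0<k<r$.
\begin{enumerate}
\item We have $|s_k(V)-m\lambda|\leq c$.
\item If $K\cdot H\leq 0$, then
$$\lfloor k\mu-m\lambda_+\rfloor_N\leq d_k(V)\leq\lfloor k\mu-m\lambda_-\rfloor_N,$$
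where $\lambda_\pm=\kappa+\sqrt{2H^2(\Delta\pm b)}$.
\end{enumerate}
\end{theorem}

Thus the factor $k(r-k)/r$ in (\ref{eq-curve}) is replaced by $\min\{k,r-k\}$. Since $\lambda_+-\lambda_-$ tends to zero, the two bounds in (2) usually coincide.

\begin{corollary}\label{cor-exact}
Suppose $K\cdot H\leq0$, and fix $r$ and $c_1$. For all but $O(\sqrt n)$ of the discriminants $c\leq\Delta\leq n$, the general bundle in $M(\bv)$ has
$$d_k(V)=\left\lfloor k\mu-\min\{k,r-k\}\left(\sqrt{2H^2\Delta}+\tfrac12K\cdot H\right)\right\rfloor_N$$
for every $0<k<r$.
\end{corollary}

The hypothesis holds for every polarization on a del Pezzo, toric, K3, abelian, Enriques or bielliptic surface. For example, let $X$ be a K3 surface with $\Pic X=\ZZ H$ and take $c_1=0$. For almost every $c_2$, a rank $k$ subsheaf of maximal degree in the general bundle has first Chern class $-\bigl\lceil m\sqrt{2c_2/(rH^2)}\,\bigr\rceil H$.

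\begin{remark}
If $K\cdot H<0$, the upper bound in (2) is effective and independent of the rank. It holds with $b=1-K^2/8$ for the general member of every component of $M(\bv)$ as soon as $\Delta\geq b$ (Proposition \ref{prop-sharp}). If $K\cdot H>0$, we do not determine the bounded term in (1).
\end{remark}

\subsection{Arbitrary semistable sheaves}
The lower bound for $d_k$ needs no hypothesis on $K$ or $\Delta$, and $V$ need not be general. This gives an analog for surfaces of the theorems of Nagata and Mukai--Sakai.

\begin{theorem}\label{thm-exist}
There is a constant $b$ such that every semistable sheaf $V$ of rank $r$, slope $\mu$ and discriminant $\Delta$ satisfies
$$d_k(V)\geq\left\lfloor k\mu-m\left(\kappa+\sqrt{2H^2(\Delta+b)}\right)\right\rfloor_N\qquad(0<k<r).$$
\end{theorem}

\subsection{The Segre loci}
The moduli space $M(\bv)$ has dimension $2r^2\Delta+O(1)$. The next theorem gives the leading term of the dimension of each Segre locus.

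\begin{theorem}\label{thm-dim}
There is a constant $c$ such that if $c\leq s\leq m\lambda$, then $M_k(s)$ is nonempty and
$$\dim M_k(s)=r^2\Delta+\frac{\bigl(s+(r-m)t\bigr)^2}{2H^2}+O(\sqrt\Delta),$$
where $t$ is the unique positive solution of
\begin{equation}\label{eq-t}
(r-m+i)t^2-(it-s)^2=r\lambda^2,\qquad i=\lceil s/t\rceil.
\end{equation}
\end{theorem}

The integer $i$ runs from $1$ to $m$ as $s$ increases. On a curve, the dimension of a Segre stratum is found by counting extensions of a stable bundle by a stable bundle. On a surface this count can give the wrong leading term.

\begin{example}
Take $r=4$ and $k=2$. Up to $O(\sqrt\Delta)$, the codimension of $M_2(s)$ is
$$\frac{1}{2H^2}\cdot\begin{cases}8\lambda^2-3s^2&\text{if } s\leq 2\lambda/\sqrt3,\\[2pt] 16\lambda^2-\dfrac{(4\lambda^2+3s^2)^2}{4s^2}&\text{if } 2\lambda/\sqrt3\leq s\leq2\lambda.\end{cases}$$
By Proposition \ref{prop-flag}, the part of $M_2(s)$ where a maximal subsheaf and its quotient are both semistable has codimension at least $(8\lambda^2-2s^2)/(2H^2)-O(\sqrt\Delta)$. This leading term is strictly larger for all $0<s<2\lambda$.
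\end{example}

O'Grady bounds the dimension of $\bigcup_kM_k(s)$ by $(2r^2-r)\Delta$ plus a quadratic polynomial in $s$. We obtain the correct coefficient of $s^2$.

\begin{corollary}\label{cor-OG}
For $c\leq s\leq\lambda$, we have
$$\dim\bigcup_{0<k<r}M_k(s)=(2r^2-r)\Delta+\frac{rs^2}{2H^2}+O(\sqrt\Delta).$$
\end{corollary}

Our upper bounds on dimensions start from the fact that any filtration of a very general member of a family deforms with it. When the graded pieces are semistable, this gives a quadratic inequality in their ranks and slopes. The difficulty is that a maximal subsheaf and its quotient can be very unstable, and then the inequality is too weak. We therefore let the rank vary, and study the subsheaf $S$ that maximizes
$$\deg S-\mu\rk S+t\min\{\rk S,r-\rk S\}$$
for a suitable $t$. The Harder--Narasimhan slopes of $S$ and $V/S$ then lie within $t$ of $\mu$, which is exactly what is needed to make the inequality sharp.

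\subsection*{Organization of the paper}
In \S\ref{sec-prelim} we fix notation and collect the standard results that we use. We prove Theorem \ref{thm-exist} in \S\ref{sec-exist}. The inequality for filtrations is proved in \S\ref{sec-flags} and applied to the general bundle in \S\ref{sec-general}. The upper and lower bounds in Theorem \ref{thm-dim} are proved in \S\ref{sec-upper} and \S\ref{sec-lower}.

\section{Preliminaries}\label{sec-prelim}

In this section, we review the facts about semistable sheaves that we need. Our general reference is \cite{HL}.

\subsection{Basic definitions}\label{ss-basic}
For a torsion-free sheaf $F$, put
$$\deg F=c_1(F)\cdot H,\quad \mu(F)=\frac{\deg F}{\rk F},\quad \nu(F)=\frac{c_1(F)}{\rk F},\quad \Delta(F)=\frac{\nu(F)^2}{2}-\frac{\ch_2(F)}{\rk F}.$$
Bogomolov's inequality says that $\Delta(F)\geq0$ if $F$ is semistable. By Riemann--Roch,
$$\chi(F,G)=\rk F\,\rk G\,\bigl(P(\nu(G)-\nu(F))-\Delta(F)-\Delta(G)\bigr),$$
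where
$$P(\xi)=\tfrac12\left(\xi-\tfrac12K\right)^2-\tfrac18K^2+\chi(\OO_X).$$

In $\bv=(r,c_1,\Delta)$, the class $c_1$ lies in $\NS(X)$. A universal bundle exists \'etale locally on $M(\bv)$. Every irreducible component $Z$ of $M(\bv)$ through $V$ satisfies
\begin{equation}\label{eq-dimM}
\ext^1(V,V)-\ext^2(V,V)\leq\dim Z\leq\ext^1(V,V)
\end{equation}
by \cite[\S4.5]{HL}. Our arguments apply to each component, so they do not depend on the irreducibility of $M(\bv)$.

The \emph{deficiency} of a subsheaf $S\subset V$ is
$$f(S)=\mu(V)\rk S-\deg S.$$
Thus $s_k(V)$ is the smallest deficiency of a subsheaf of rank $k$. The function $s_k$ is lower semicontinuous in families, by Grothendieck's boundedness lemma \cite[Lemma 1.7.9]{HL} and the properness of Quot schemes. In particular, its values at a general and at a very general point of an irreducible family agree. Dualizing quotients gives
\begin{equation}\label{eq-dual}
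s_k(V)=s_{r-k}(V^*).
\end{equation}

\subsection{Normalizations}\label{ss-norm}
Our statements are invariant under tensoring by a line bundle. We may therefore assume that $c_1$ belongs to a fixed finite set of representatives for $\NS(X)/r\NS(X)$. Then $\nu(V)$ and $\mu(V)$ are bounded.

Stable bundles of any rank and any first Chern class exist \cite[\S5.1]{HL}. For each of our finitely many classes $c_1$, fix a stable bundle $E$ of rank $r$ with $c_1(E)=c_1$. Our statements are also unaffected, up to changing constants, if $H$ is replaced by a multiple. We may therefore assume the following.
\begin{enumerate}
\item $H$ is very ample and $H-K$ is effective.
\item For $a\geq1$, the bundles $\OO_X(aH)$ and $E(aH)$ are globally generated and have no higher cohomology.
\item $\mu(E)+H^2>K\cdot H$.
\end{enumerate}

\subsection{Bounds on sections}

\begin{lemma}\label{lem-sections}
There is a constant $\gamma>0$ with the following properties.
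\begin{enumerate}
\item If $F$ and $G$ are semistable of rank at most $r$, and $\mu(G)-\mu(F)\leq\delta$ with $\delta\geq0$, then
$$\hom(F,G)\leq\rk F\,\rk G\,\frac{(\delta+\gamma)^2}{2H^2}.$$
\item If $\cT$ is torsion-free of rank at most $r^2$, and $\mu_{\max}(\cT)\leq\delta$ with $\delta\geq0$, then
$$h^0(\cT(K))-h^0(\cT)\leq\gamma(\delta+1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\sHom(F,G)$ is semistable \cite[Theorem 3.1.4]{HL}, and (1) is the Le Potier--Simpson estimate \cite[\S3.3]{HL} for this sheaf.

For (2), let $C\in|H|$ be general. Since $\cT(K)\subset\cT(H)$, the difference is at most $h^0(\cT(H)|_C)$. The Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}, applied to the Harder--Narasimhan factors of $\cT$, gives $\mu_{\max}(\cT(H)|_C)\leq\delta+O(1)$. A bundle of rank $\rho$ on a curve with $\mu_{\max}\leq x$, where $x\geq0$, has at most $\rho(x+1)$ independent sections.
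\end{proof}

By (1) and Serre duality, $\ext^2(F,F)=O(1)$ for every semistable $F$ of rank at most $r$. By (\ref{eq-dimM}), every component of $M(\bv)$ therefore has dimension $2r^2\Delta+O(1)$.

\subsection{Elementary modifications}
A \emph{general elementary modification} of a torsion-free sheaf $F$ is the kernel $F'$ of a general surjection $F\to\OO_p$ at a general point $p$. Modifications are a standard way of controlling sections; see \cite{GH}, \cite[Lemma 2.7]{CH} and \cite[\S8]{CHK}. We call a sheaf \emph{generically generated} if its sections generate it at a general point.

\begin{lemma}\label{lem-mod}
If $H^0(F)\neq0$, then $h^0(F')=h^0(F)-1$ and $h^1(F')=h^1(F)$. If $F$ is generically generated and $h^0(F)>\rk F$, then $F'$ is generically generated.
\end{lemma}

\begin{proof}
A given nonzero section has nonzero image in $\OO_p$, which proves the first claim. For the second, fix a point $x$ where $F$ is locally free and generated by its sections. The kernel of $H^0(F)\to F|_x$ is nonzero, so it is not contained in the hyperplane $H^0(F')$. Hence this hyperplane still surjects onto $F|_x=F'|_x$.
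\end{proof}

\section{Subsheaves of large degree}\label{sec-exist}

In this section we prove Theorem \ref{thm-exist}. We obtain subsheaves of $V$ as images of the following bundles.

\begin{lemma}\label{lem-test}
There is a constant $\gamma'$ with the following property. For each $1\leq\rho\leq r$ and $e\in N\ZZ$, there is a stable bundle $T$ of rank $\rho$ and degree $e$ such that
$$\chi(T,V)\geq\rho r\left(\frac{(\mu(V)-\mu(T)-\kappa)^2}{2H^2}-\Delta(V)-\gamma'\right)$$
for every sheaf $V$ of rank $r$ normalized as in \S\ref{ss-norm}.
\end{lemma}

\begin{proof}
For each $\rho$ and each class in $N\ZZ/\rho H^2\ZZ$, choose one stable bundle of rank $\rho$ with degree in that class. Take $T$ to be a twist of one of these by a multiple of $H$. Then $\Delta(T)$ is bounded, and so is the component of $\nu(V)-\nu(T)-K/2$ orthogonal to $H$. Now apply Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
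By (\ref{eq-dual}) we have $d_k(V)=\deg V+d_{r-k}(V^*)$. Since $\deg V\in N\ZZ$ and $\Delta(V^*)\leq\Delta(V)$, we may assume $k=m$. Choose $b$ so that
\begin{equation}\label{eq-b}
\sqrt{2H^2b}>|\kappa|+2\gamma\qquad\text{and}\qquad 2H^2(b-\gamma')>\gamma^2.
\end{equation}
Let $d$ be the claimed lower bound for $d_k(V)$, and put $t_0=\mu-d/k$. Then
\begin{equation}\label{eq-t0}
t_0-\kappa\geq\sqrt{2H^2(\Delta+b)},\qquad t_0>0,\qquad t_0-2\kappa>2\gamma.
\end{equation}
Suppose that $V$ has no subsheaf of rank $k$ and degree at least $d$.

For a subsheaf $A\subset V$ of rank less than $k$, possibly zero, consider the number $(d-\deg A)/(k-\rk A)$. These numbers form a discrete set that is bounded below. Let $\sigma$ be the minimum, and let $A$ be a subsheaf of largest rank that attains it. We may take $A$ to be saturated. Put
$$\tau=d/k-\sigma\geq0\qquad\text{and}\qquad t=\mu-\sigma=t_0+\tau.$$
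Every subsheaf $A'$ of rank less than $k$ satisfies
\begin{equation}\label{eq-support}
\deg A'-\sigma\rk A'\leq d-k\sigma=k\tau,
\end{equation}
with equality for $A$. Let $T$ be the bundle of rank $\rho=k-\rk A$ and degree $d-\deg A$ given by Lemma \ref{lem-test}. It has slope $\sigma$.

We claim that $\Hom(T,V/A)=0$. The image of a nonzero map would have slope at least $\sigma$. Its preimage $A'\subset V$ would satisfy $\rk A<\rk A'\leq k$ and $\deg A'-\sigma\rk A'\geq k\tau$. If $\rk A'=k$, this says $\deg A'\geq d$, contrary to our assumption. If $\rk A'<k$, it contradicts the choice of $A$. Hence $\Hom(T,V)=\Hom(T,A)$.

Let the Harder--Narasimhan factors of $A$ have ranks $r_i$ and slopes $\sigma+u_i$, so that $\sum r_iu_i=k\tau$. Semistability of $V$ gives $u_i\leq t$. Applying (\ref{eq-support}) to the kernel of the map from $A$ to its last factor gives $u_i\geq0$ for all $i$. By Lemma \ref{lem-sections}~(1),
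$$\frac{2H^2}{\rho}\hom(T,V)\leq\sum r_i(u_i+\gamma)^2\leq k\bigl(\tau(t+2\gamma)+\gamma^2\bigr).$$
On the other hand $t>2\kappa$, so $\Ext^2(T,V)=0$ by Serre duality and semistability. Also $(t-\kappa)^2=(t_0-\kappa)^2+\tau(t+t_0-2\kappa)$. Lemma \ref{lem-test}, (\ref{eq-b}) and (\ref{eq-t0}) now give
$$\frac{2H^2}{\rho}\hom(T,V)\geq r\bigl((t-\kappa)^2-2H^2(\Delta+\gamma')\bigr)>r\bigl(\tau(t+2\gamma)+\gamma^2\bigr).$$
This is a contradiction.
\end{proof}

\section{Filtrations in families}\label{sec-flags}

In this section we bound the dimension of a family of bundles in terms of any filtration of its very general member. We use the deformation theory of filtered sheaves developed by Dr\'ezet and Le Potier \cite[\S1]{DLP} (see also \cite[\S2.A]{HL}). From now on we assume $\Delta\geq1$.

\subsection{Filtered Ext groups}
Let $0=F_0\subset F_1\subset\cdots\subset F_l=V$ be a filtration with nonzero torsion-free quotients $G_i=F_i/F_{i-1}$. Choose a finite locally free resolution of $V$ with a filtration whose graded pieces are locally free resolutions of the $G_i$. Let $\cE$ be the complex of sheaves of endomorphisms of this resolution. Let $\cE_-\subset\cE$ be the subcomplex that preserves the filtration, and put $\cE_+=\cE/\cE_-$. The hypercohomology groups of $\cE_\pm$ are denoted $\Ext^p_\pm(V,V)$, and we write $\ext^p_\pm$ for their dimensions. There is an exact sequence
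\begin{equation}\label{eq-les}
\Ext^1(V,V)\xrightarrow{\ \omega\ }\Ext^1_+(V,V)\longrightarrow\Ext^2_-(V,V).
\end{equation}
The complex $\cE_+$ is an iterated extension of the complexes $R\sHom(G_i,G_j)$ with $i<j$. If $l=2$, then $\omega$ is the natural map $\Ext^1(V,V)\to\Ext^1(G_1,G_2)$.

\begin{lemma}\label{lem-KS}
Let $Z\subset M(\bv)$ be an irreducible subvariety and let $V\in Z$ be very general. Then for every filtration of $V$ as above,
$$\rk\omega\leq\ext^1(V,V)-\dim Z.$$
\end{lemma}

\begin{proof}
Let $B$ be an irreducible variety that is \'etale over the smooth locus of $Z$ and carries a universal bundle. The filtrations of its members are parameterized by countably many relative flag schemes, each of finite type over $B$. Partition each of them into finitely many smooth varieties. By generic smoothness, every one of these varieties is smooth over $B$ at all of its points that lie over a very general point of $B$.

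Thus, for any filtration of $V$, every vector in $T_VZ$ lifts to a tangent vector of the flag scheme at that filtration. By \cite[\S1]{DLP}, the vectors that lift are those whose Kodaira--Spencer class lies in $\ker\omega$. Hence $\omega$ vanishes on the subspace $T_VZ\subset\Ext^1(V,V)$.
\end{proof}

\subsection{The dimension estimate}

\begin{proposition}\label{prop-flag}
Let $Z\subset M(\bv)$ be an irreducible subvariety and let $V\in Z$ be very general. Suppose $V$ has a filtration whose quotients $G_i$ are semistable of rank $r_i$ and slope $\mu+x_i$, where $|x_i|\leq2\lambda$. Put $\rho=\max r_i$. Then
$$\dim Z\leq r^2\Delta+\frac{\rho}{2H^2}\Bigl(r\lambda^2+\sum r_ix_i^2\Bigr)+O(\lambda).$$
\end{proposition}

\begin{proof}
Put $\chi_+=\sum_{i<j}\chi(G_i,G_j)=\ext^0_+-\ext^1_++\ext^2_+$. By Lemma \ref{lem-KS} and (\ref{eq-les}),
\begin{equation}\label{eq-first}
\begin{aligned}
\dim Z&\leq\ext^1(V,V)-\ext^1_++\ext^2_-\\
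&\leq-\chi(V,V)+\chi_++(\ext^2_--\ext^0_+)+O(1).
\end{aligned}
\end{equation}

We first show that $\ext^2_--\ext^0_+\leq O(\lambda)$, although each term may have order $\lambda^2$. Let $\cN\subset\cE_-$ be the subcomplex of maps that induce zero on the graded pieces. The trace pairing identifies $\cE/\cN$ with the dual of $\cE_-$. By Serre duality, $\Ext^2_-(V,V)$ is dual to $\mathbb H^0((\cE/\cN)(K))$. The complex $\cE/\cN$ is an extension of $\cE_+$ by $\bigoplus R\sHom(G_i,G_i)$. Let $\cT$ be the cohomology sheaf of $\cE_+$ in degree zero. There are no cohomology sheaves in negative degrees, so
$$\ext^0_+=h^0(\cT)\qquad\text{and}\qquad\ext^2_-\leq h^0(\cT(K))+\sum\hom(G_i,G_i(K)).$$
The sheaf $\cT$ is an iterated extension of subsheaves of the semistable sheaves $\sHom(G_i,G_j)$. It is therefore torsion-free with $\mu_{\max}(\cT)\leq4\lambda$, and the claim follows from Lemma \ref{lem-sections}.

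Next we estimate the Euler characteristics. Put $\Delta_i=\Delta(G_i)\geq0$, and write $\nu(G_i)-\nu(V)=(x_i/H^2)H+\eta_i$ with $\eta_i\cdot H=0$. Additivity of $\ch_2$ gives
\begin{equation}\label{eq-disc}
\sum r_i\Delta_i+\frac12\sum r_i(-\eta_i^2)=\frac{1}{2H^2}\Bigl(r\lambda^2+\sum r_ix_i^2\Bigr).
\end{equation}
The intersection form is negative definite on $H^\perp$, so $\eta_i=O(\lambda)$. Consequently
$$\chi(G_i,G_j)-\chi(G_j,G_i)=-r_ir_j\,K\cdot(\nu(G_j)-\nu(G_i))=O(\lambda).$$
Since $\chi(V,V)=\sum_{i,j}\chi(G_i,G_j)$, we obtain
\begin{align*}
-\chi(V,V)+\chi_+&=-\tfrac12\chi(V,V)-\tfrac12\sum\chi(G_i,G_i)+O(\lambda)\\
&=r^2\Delta+\sum r_i^2\Delta_i+O(\lambda).
\end{align*}
Finally $\sum r_i^2\Delta_i\leq\rho\sum r_i\Delta_i$, and the result follows from (\ref{eq-first}) and (\ref{eq-disc}).
\end{proof}

\section{The general bundle}\label{sec-general}

In this section we prove Theorem \ref{thm-main} and Corollary \ref{cor-exact}.

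\subsection{Extremal subsheaves}
Put $w(j)=\min\{j,r-j\}$. For $V\in M(\bv)$, define
$$\theta=\theta(V)=\min_{0<j<r}\frac{s_j(V)}{w(j)}>0.$$
Every subsheaf $S\subset V$ has $f(S)\geq\theta w(\rk S)$. We call $S$ \emph{extremal} if equality holds, $S$ is saturated, and $0<\rk S<r$.

\begin{lemma}\label{lem-extremal}
If $S$ is extremal, then $S$ and $V/S$ are semistable.
\end{lemma}

\begin{proof}
Let $k=\rk S$. The function $w$ is concave and vanishes at $0$ and $r$. Hence a subsheaf of $S$ of rank $j$ has deficiency at least $\frac jkf(S)$. Similarly, a subsheaf of rank $j$ containing $S$ has deficiency at least $\frac{r-j}{r-k}f(S)$. These inequalities express the semistability of $S$ and of $V/S$, respectively.
\end{proof}

\begin{proposition}\label{prop-theta}
Let $Z\subset M(\bv)$ be an irreducible subvariety whose very general member $V$ has $\theta(V)=\theta\leq\lambda$. Then
$$\dim Z\leq2r^2\Delta-\frac{r(\lambda^2-\theta^2)}{2H^2}+O(\lambda).$$
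\end{proposition}

\begin{proof}
Let $S$ be extremal and put $j=w(\rk S)\geq1$. One of the sheaves $S$ and $V/S$ has rank $j$ and slope $\mu\pm\theta$. The other has rank $r-j$ and slope $\mu\mp j\theta/(r-j)$. Proposition \ref{prop-flag} gives
\begin{align*}
\dim Z&\leq r^2\Delta+\frac{(r-j)r\lambda^2+jr\theta^2}{2H^2}+O(\lambda)\\
&=2r^2\Delta-\frac{jr(\lambda^2-\theta^2)}{2H^2}+O(\lambda).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (1)]
Apply Proposition \ref{prop-theta} to a component of $M(\bv)$. Its dimension is $2r^2\Delta+O(1)$, so the general bundle has $\theta\geq\lambda-O(1)$. Hence $s_k(V)\geq m\theta\geq m\lambda-O(1)$. The opposite inequality follows from Theorem \ref{thm-exist}.
\end{proof}

\subsection{The case $K\cdot H\leq0$}
Here the error $O(\lambda)$ in the last argument can be reduced to $O(1)$.

\begin{proposition}\label{prop-sharp}
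Suppose $K\cdot H\leq0$. There is a constant $b$ such that if $\Delta\geq b$, then the general member $V$ of every component of $M(\bv)$ has
$$\theta(V)\geq\kappa+\sqrt{2H^2(\Delta-b)}.$$
If $K\cdot H<0$, this holds with $b=1-K^2/8$ and no other condition on $\Delta$.
\end{proposition}

\begin{proof}
We may assume that $V$ is very general. By (\ref{eq-dual}), after dualizing the whole component if necessary, we may assume that the smallest rank $k$ of an extremal subsheaf is at most $r/2$. Then every subsheaf of rank $j\leq k$ has slope at most $\mu-\theta$, and the inequality is strict if $j<k$. The extremal subsheaves of rank $k$ are therefore stable. They are locally free because they are saturated in a vector bundle. Among them, choose $S$ with $\hom(S,V)$ maximal; these numbers are bounded by Lemma \ref{lem-sections}~(1). Put $Q=V/S$.

Suppose there is a nonzero map $S(-K)\to V$. Its image has rank at most $k$ and slope at least $\mu-\theta-K\cdot H$. Hence $K\cdot H=0$, the map is injective, and its image has the same degree as its saturation. The image is locally free, so it equals its saturation and is extremal. By the choice of $S$, we get $\hom(S(-K),V)\leq\hom(S,V)$. In every case, then,
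\begin{equation}\label{eq-obstruction}
\ext^2(V,S)=\hom(S(-K),V)\leq\hom(S,V)\leq1+\hom(S,Q),
\end{equation}
and $\ext^2(V,S)=0$ if $K\cdot H<0$.

The map $\omega$ factors as $\Ext^1(V,V)\to\Ext^1(V,Q)\to\Ext^1(S,Q)$. The cokernels of these two maps embed in $\Ext^2(V,S)$ and $\Ext^2(Q,Q)$. By Lemma \ref{lem-KS} and (\ref{eq-dimM}), we have $\rk\omega\leq\ext^2(V,V)$. Therefore
$$\ext^1(S,Q)\leq\ext^2(V,V)+\ext^2(V,S)+\ext^2(Q,Q).$$
Since $Q$ is semistable, (\ref{eq-obstruction}) gives $\chi(S,Q)\geq-O(1)$. If $K\cdot H<0$, all three terms on the right vanish and $\chi(S,Q)\geq0$.

Put $\xi=\nu(V)-\nu(S)$, so that $\xi\cdot H=\theta$. By Riemann--Roch,
$$\chi(S,Q)=\chi(S,V)-\chi(S,S)=kr\bigl(P(\xi)-\Delta\bigr)-k(r-2k)\Delta(S)-k^2\chi(\OO_X).$$
We have $r\geq2k$ and $\Delta(S)\geq0$. By the Hodge index theorem,
$$\frac{(\theta-\kappa)^2}{2H^2}\geq\frac12\left(\xi-\tfrac12K\right)^2\geq\Delta+\frac{K^2}{8}-\Bigl(1-\frac kr\Bigr)\chi(\OO_X)+\frac{\chi(S,Q)}{kr}.$$
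Since $\theta-\kappa>0$, the first assertion follows. If $K\cdot H<0$, then $h^2(\OO_X)=0$ and $\chi(\OO_X)\leq1$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (2) and Corollary \ref{cor-exact}]
Take $b>0$ large enough for both Theorem \ref{thm-exist} and Proposition \ref{prop-sharp}. The first gives the lower bound. The second gives $d_k(V)\leq k\mu-m\lambda_-$, and the upper bound follows because $d_k(V)\in N\ZZ$.

The value in Corollary \ref{cor-exact} lies between the two bounds. The bounds differ only if a multiple of $N$ lies between $k\mu-m\lambda_+$ and $k\mu-m\lambda_-$. For a given multiple, this confines $\Delta$ to an interval of length $2b$, which allows at most $2rb+1$ values of $c_2$. Only $O(\sqrt n)$ multiples occur for $\Delta\leq n$.
\end{proof}

\section{The upper bound for the Segre loci}\label{sec-upper}

In this section we prove that the Segre loci are no larger than Theorem \ref{thm-dim} predicts.

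\subsection{The numerical functions}
For $s,t>0$, let $\Phi(t,s)$ be the left side of (\ref{eq-t}).

\begin{lemma}\label{lem-t}
Let $0<s\leq m\lambda$. Equation (\ref{eq-t}) has a unique positive solution $t=t(s)$, and it satisfies $s\leq mt$ and $\lambda\leq t\leq\sqrt2\lambda$. The function
$$D(s)=r^2\Delta+\frac{(s+(r-m)t(s))^2}{2H^2}$$
satisfies $|D(s)-D(s')|=O(\lambda|s-s'|)$ on $(0,m\lambda]$.
\end{lemma}

\begin{proof}
The formulas for $i$ and $i+1$ agree when $s=it$, so $\Phi$ is continuous. Since $0\leq it-s<t$, on each piece we have
$$\frac{\partial\Phi}{\partial t}=2(r-m+i)t-2i(it-s)\geq2t\geq2(it-s)=\frac{\partial\Phi}{\partial s}\geq0.$$
Also $(r-m)t^2\leq\Phi\leq(r-m+1)t^2+st$. Hence there is a unique solution, and $|t(s)-t(s')|\leq|s-s'|$. Since $r-m\geq r/2$, we get $t\leq\sqrt2\lambda$. Since $\Phi(s/m,s)=rs^2/m^2\leq r\lambda^2$, we get $t\geq s/m$. Thus $i\leq m$, so $r\lambda^2=\Phi\leq rt^2$. The estimate for $D$ follows.
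\end{proof}

Fix $s$ and $t=t(s)$. For $x\geq0$, write $x=nt+u$ with $n\in\ZZ$ and $0\leq u<t$, and put $W(x)=nt^2+u^2$. This function has the following properties.
\begin{enumerate}
\item[(W1)] If numbers $z_a\in[0,t]$ have sum $x$, then $\sum z_a^2\leq W(x)$.
\item[(W2)] We have $W(x)\leq tx$, and $W(y)-W(x)\leq2t(y-x)$ for $y\geq x$.
\item[(W3)] If $j\in\ZZ$ and $0\leq x\leq jt$, then $W(jt-x)=jt^2-2tx+W(x)$.
\end{enumerate}
For (W1), convexity shows that the maximum is attained when all but at most one of the $z_a$ lie in $\{0,t\}$. The other two properties follow directly from the definition.

Put $U_0=mt-s\geq0$. Since $U_0=(m-i)t+(it-s)$, equation (\ref{eq-t}) and the definition of $D$ become
\begin{equation}\label{eq-U0}
r\lambda^2=rt^2-W(U_0)\qquad\text{and}\qquad D(s)=r^2\Delta+\frac{(rt-U_0)^2}{2H^2}.
\end{equation}

\subsection{The estimate}

\begin{proposition}\label{prop-upper}
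If $0<s\leq m\lambda$, then $\dim M_k(s)\leq D(s)+O(\lambda)$.
\end{proposition}

\begin{proof}
Let $V$ be a very general member of a component $Z$ of $M_k(s)$. Among all subsheaves of $V$, including $0$ and $V$, choose $S$ to maximize
$$U(S)=t\,w(\rk S)-f(S).$$
We may take $S$ to be saturated. Write $U=U(S)$, $f=f(S)$ and $j=w(\rk S)$. Since $V$ has a rank $k$ subsheaf of deficiency at most $s$,
\begin{equation}\label{eq-U}
U_0\leq U=jt-f\leq jt.
\end{equation}
Refine $S\subset V$ by the Harder--Narasimhan filtrations of $S$ and $V/S$. Let the factors $G_a$ have ranks $r_a$ and slopes $\mu+x_a$.

\emph{Step 1: the factors of $S$ have $-t\leq x_a\leq0$, and those of $V/S$ have $0\leq x_a\leq t$.} The signs follow from the stability of $V$. Note that $|w(y)-w(y')|\leq|y-y'|$. If $G_a$ is the last factor of $S$, then removing it from $S$ changes $U(S)$ by at least $r_a(-x_a-t)$. If $G_a$ is the first factor of $V/S$, then adding it to $S$ changes $U(S)$ by at least $r_a(x_a-t)$. Neither change can be positive, which proves the claim.

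List the numbers $|x_a|$, each repeated $r_a$ times, separately for $S$ and for $V/S$. Each of the two lists has at most $r-j$ entries, its entries lie in $[0,t]$, and their sum is $f$.

\emph{Step 2: with $\rho=\max r_a$ and $\Lambda=r\lambda^2+W(f)$, we have}
$$\rho\Bigl(r\lambda^2+\sum r_ax_a^2\Bigr)\leq(r-j)\Lambda+f^2.$$
Choose a factor of rank $\rho$, and let $\mu+x$ be its slope. Then $\rho|x|\leq f$. The list containing this factor has at most $r-j-\rho$ further entries. By (W1), the squares of the entries in the other list sum to at most $W(f)$. The left side is therefore at most
$$\rho\Lambda+f^2+(r-j-\rho)\rho t^2.$$
By (W2) and (\ref{eq-U}), we have $W(U_0)\leq tU_0\leq jt^2$. Then (\ref{eq-U0}) gives $\rho t^2\leq(r-j)t^2\leq r\lambda^2\leq\Lambda$, and the claim follows.

\emph{Step 3: we have $(r-j)\Lambda+f^2\leq(rt-U_0)^2$.} Substitute $f=jt-U$ and use (W3) and (\ref{eq-U0}). This gives the identity
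$$(r-j)\Lambda+f^2=(rt-U)^2+(r-j)\bigl(W(U)-W(U_0)\bigr).$$
By (W2) and (\ref{eq-U}), the last term is at most
$$2(r-j)t(U-U_0)\leq(2rt-U-U_0)(U-U_0)=(rt-U_0)^2-(rt-U)^2,$$
which proves the claim.

Since $t\leq2\lambda$, Step 1 allows us to apply Proposition \ref{prop-flag}. By Steps 2 and 3 and (\ref{eq-U0}), it gives $\dim Z\leq D(s)+O(\lambda)$.
\end{proof}

\section{The lower bound for the Segre loci}\label{sec-lower}

In this section we construct families that attain the bound of Proposition \ref{prop-upper}. With $i$ and $t$ as in (\ref{eq-t}), the subsheaf will be a sum of $k$ line bundles. Up to bounded errors, $k-i$ of them have deficiency $0$, another $i-1$ have deficiency $t$, and the remaining one makes the total equal to $s$.

\subsection{A Serre construction}
Fix $0\leq j\leq r-2$ and integers $e>a\geq1$. Put
$$A=\OO_X(-H)^{\oplus j}\oplus\OO_X(-aH)\qquad\text{and}\qquad\psi(y)=\chi(\bv(yH))-\chi(A(yH)).$$
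Recall the stable bundle $E$ from \S\ref{ss-norm}.

\begin{lemma}\label{lem-serre}
Suppose $\Delta>\Delta(E)$, $\psi(a+1)<0$ and $\psi(e)\geq r$. Then there is a bundle $V\in M(\bv)$ containing $A$ such that $\Hom(A,V)=\Hom(A,A)$, $H^1(V(eH))=0$, and $V(eH)$ is generically generated.
\end{lemma}

\begin{proof}
The bundle $\sHom(A,E)$ is globally generated and $\rk A<r$. A general map $A\to E$ therefore drops rank at only finitely many points, so it is injective and its cokernel $Q_0$ is torsion-free. For $y\geq a+1$, the sheaf $Q_0(yH)$ is globally generated and has no higher cohomology.

The number $n=r(\Delta-\Delta(E))=c_2(\bv)-c_2(E)$ is a positive integer. Let $Q\subset Q_0$ be obtained by general elementary modifications at $n$ points $p_1,\dots,p_n$. Let $Q_l\supset Q$ be obtained by omitting the modification at $p_l$. We have $h^0(Q_0(yH))=\psi(y)+n$ for $y\geq a+1$. By Lemma \ref{lem-mod}, the sheaf $Q(eH)$ is generically generated with $H^1(Q(eH))=0$, and $H^0(Q_l((a+1)H))=0$ for $1\leq l\leq n$. Since $H$ and $H-K$ are effective, it follows that
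$$\Hom(A,Q)=0\qquad\text{and}\qquad\Ext^2(Q_l,A)=\Hom(A,Q_l(K))^*=0.$$

Let $V$ be a general extension
$$0\to A\to V\to Q\to0.$$
The preimage of $Q$ in $E$ is one such extension. It is stable, has invariants $\bv$, and is locally free away from the $p_l$. By openness, $V$ is stable and is locally free at the finitely many singular points of $Q_0$. Thus $V$ is also locally free away from the $p_l$.

Near $p_l$, the sheaf $Q$ is the direct sum of the ideal sheaf $I_{p_l}$ and a free sheaf. An extension of $Q$ by $A$ is therefore locally free at $p_l$ exactly when its class in $\sExt^1(Q,A)_{p_l}\cong\Ext^2(\OO_{p_l},A)$ is nonzero. The sequence $0\to Q\to Q_l\to\OO_{p_l}\to0$ gives an exact sequence
$$\Ext^1(Q,A)\to\Ext^2(\OO_{p_l},A)\to\Ext^2(Q_l,A)=0.$$
Hence $V$ is locally free at each $p_l$. The remaining assertions follow from the properties of $Q$, since $A(eH)$ is globally generated and has no $H^1$.
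\end{proof}

\begin{lemma}\label{lem-family}
Under the hypotheses of Lemma \ref{lem-serre}, let $j<k<r$ and put $s'=k\mu+\bigl(j+a+(k-j-1)e\bigr)H^2$. Then $M_k(s')$ is nonempty and
$$\dim M_k(s')\geq2r^2\Delta+\chi(A,\bv)-\hom(A,A)-O(1).$$
\end{lemma}

\begin{proof}
Let $V$ be the bundle from Lemma \ref{lem-serre}. Let $B$ be an affine \'etale neighborhood of $V$ in a component of $M(\bv)$, carrying a universal bundle. By stability and \S\ref{ss-norm}~(3), we have $\Ext^2(A,V')=0$ for every $V'\in B$. The groups $\Ext^p(A,V')$ are therefore computed by a complex $\mathcal F^0\to\mathcal F^1$ of vector bundles on $B$.

The pairs $(V',\phi)$ with $\phi\in\Hom(A,V')$ form the zero locus $Y$ of a section of the pullback of $\mathcal F^1$ to the total space of $\mathcal F^0$. Every component of $Y$ thus has dimension at least $\dim B+\chi(A,\bv)$.

Consider a small neighborhood in $Y$ of the inclusion $A\subset V$. On it, $\phi$ is injective and $\hom(A,V')\leq\hom(A,A)$. Since $H^1(V(eH))=0$, the sections of $V(eH)$ extend to nearby bundles, so $V'(eH)$ is generically generated. Adding $k-j-1$ general sections to $\phi$ gives an injection
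$$A\oplus\OO_X(-eH)^{\oplus(k-j-1)}\to V'.$$
Its image has rank $k$ and deficiency $s'$. The neighborhood therefore maps to $M_k(s')$, with fibers of dimension at most $\hom(A,A)$.
\end{proof}

\subsection{The choice of twists}

\begin{proposition}\label{prop-lower}
There is a constant $C$ such that if $\Delta\geq C$ and $0<s\leq m\lambda$, then $M_k(s+C)$ is nonempty and $\dim M_k(s+C)\geq D(s)-O(\lambda)$.
\end{proposition}

\begin{proof}
By (\ref{eq-dual}) we may assume $k=m$. Let $t=t(s)$ and $i=\lceil s/t\rceil$, and put
$$j=k-i\geq0\qquad\text{and}\qquad\alpha=s-(i-1)t\in(0,t].$$
Define
$$g(y,x)=(r-j)y^2-(y-x)^2-r\lambda^2.$$
Equation (\ref{eq-t}) says that $g(t,\alpha)=0$. By Riemann--Roch,
\begin{equation}\label{eq-psi}
2H^2\psi(y)=g(yH^2,aH^2)+O(\lambda)
\end{equation}
uniformly for integers $1\leq a<y\leq2\lambda/H^2$. We take
$$a=\max\left\{1,\left\lfloor\frac{\alpha-C_1}{H^2}\right\rfloor\right\}\qquad\text{and}\qquad e=\left\lceil\frac{t+C_2}{H^2}\right\rceil.$$
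Here we choose first the constant $C_1>H^2$, then the constant $C_2$, and finally the lower bound on $\Delta$. We have $|aH^2-\alpha|\leq C_1+H^2$. For large $\Delta$, we also have $aH^2\leq t<eH^2\leq2\lambda$ and $\Delta>\Delta(E)$.

Put $t_1=\lambda\sqrt{r/(r-j)}\geq\lambda$. Since $(t-\alpha)^2\leq(r-j)(t^2-\alpha^2)$, the equation $g(t,\alpha)=0$ gives $\alpha\leq t_1$. Hence $(a+1)H^2\leq t_1-(C_1-H^2)$ for large $\Delta$, and
$$g\bigl((a+1)H^2,aH^2\bigr)\leq(r-j)\Bigl(\bigl((a+1)H^2\bigr)^2-t_1^2\Bigr)\leq-(C_1-H^2)\lambda.$$
By (\ref{eq-psi}), we can choose $C_1$ so that $\psi(a+1)<0$.

For $y\geq t$ and $x\geq0$, we have $\partial g/\partial y=2(r-j-1)y+2x\geq2t$. For $y=t$ and $0\leq x\leq t$, we have $|\partial g/\partial x|\leq2t$. Therefore
$$g(eH^2,aH^2)\geq2t(C_2-C_1-H^2).$$
By (\ref{eq-psi}), we can choose $C_2$ so that $\psi(e)\geq r$.

Now Lemma \ref{lem-family} applies, with $s'=\alpha+(i-1)t+O(1)=s+O(1)$. By Riemann--Roch,
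\begin{align*}
2H^2\chi(A,\bv)&=r\alpha^2-(j+1)r\lambda^2+O(\lambda),\\
2H^2\hom(A,A)&=j\alpha^2+O(\lambda).
\end{align*}
Put $q=r-j-1$. Then $g(t,\alpha)=0$ reads $r\lambda^2=qt^2+2t\alpha-\alpha^2$, and we find
\begin{align*}
\dim M_k(s')&\geq r^2\Delta+\frac{qr\lambda^2+(q+1)\alpha^2}{2H^2}-O(\lambda)\\
&=r^2\Delta+\frac{(qt+\alpha)^2}{2H^2}-O(\lambda).
\end{align*}
Since $qt+\alpha=s+(r-m)t$, this is $D(s)-O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Choose $c>C$ so large that $m\lambda\geq c$ implies $\Delta\geq\max\{1,C\}$. The upper bound is Proposition \ref{prop-upper}. Proposition \ref{prop-lower}, applied to $s-C$, shows that $M_k(s)$ is nonempty of dimension at least $D(s-C)-O(\lambda)$. By Lemma \ref{lem-t}, this is $D(s)-O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-OG}]
Every bundle in $\bigcup_kM_k(s)$ has $\theta\leq s$, so Proposition \ref{prop-theta} gives the upper bound. For $k=1$ we have $i=1$, and (\ref{eq-t}) gives $(s+(r-1)t)^2=r(r-1)\lambda^2+rs^2$. By Theorem \ref{thm-dim}, the locus $M_1(s)$ attains the bound.
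\end{proof}

\end{document}
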